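\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\xx{{\text{\sf X}}}
\newcommand\lan{\langle}
\newcommand\ran{\rangle}
\newcommand\bfi{{\bf i}}
\newcommand\bfj{{\bf j}}
\newcommand\sa{{\rm sa}}
\newcommand\ttt{{\rm t}}
\newcommand\ii{{\rm i}}
\newcommand\re{{\rm Re}\,}
\newcommand\im{{\rm Im}\,}
\newcommand\conv{{\rm conv}\,}
\newcommand\calv{{\mathcal V}}
\newcommand\calw{{\mathcal W}}
\newcommand\cale{{\mathcal E}}
\newcommand\calf{{\mathcal F}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Evaluation of the separability criterion for multi-qubit {\sf X}-states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ha, Han and Kye showed that a multi-qubit {\sf X}-state is separable exactly when a number
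determined by its diagonal dominates a norm of its anti-diagonal. We evaluate the first number
for any number of qubits, proving an identity which they left open. We evaluate the norm for all
three qubit states, and for $n$-qubit anti-diagonals with a common magnitude and one free phase.
We also find the limits of such evaluations: there is no formula by radicals from four qubits on,
and no semidefinite program describes the separable {\sf X}-states from five qubits on.
\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a state is a mixture of product states is a basic problem of quantum information
theory. The partial transpose test \cite{horo,peres} settles it only in the smallest systems, and
exact conditions are known for few families of multi-partite states. One such family consists of the
{\sf X}-states, which are supported on the diagonal and the anti-diagonal. It contains the
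Greenberger-Horne-Zeilinger (GHZ) diagonal states. Ha, Han and Kye \cite{HHK} characterized the (full)
separability of $n$-qubit {\sf X}-states by one inequality between two numbers. Both numbers
are defined by optimization over entanglement witnesses, so the criterion can be applied only where they
have been evaluated. Two problems were posed in \cite{HHK}. The first asks whether the diagonal number is a
minimum of certain geometric means when $n\ge4$. The second asks for the anti-diagonal number when the
entries have a common magnitude.

In this paper, we answer the first problem affirmatively for every $n$. We evaluate the anti-diagonal
number completely for three qubits. For the second problem we give a formula in the case of one free phase,
and deduce that a general formula by radicals does not exist. Without the common magnitude assumption,
radicals fail already for four qubits. From five qubits on, the criterion cannot be
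written as a semidefinite program of any finite size.

The three qubit criterion goes back to G\"uhne \cite{guhne}, Han and Kye \cite{HK_GHZ,HK_phase}, and
Chen, Han and Kye \cite{CHK}. In those papers the anti-diagonal number was computed when the entries are
real, when one of them vanishes, or when they form two pairs of equal magnitudes. More recently, Lyu \cite{lyu}
determined the entanglement depth of {\sf X}-states with a single pair of anti-diagonal entries.
Scheiderer \cite{sch} found the first convex semialgebraic sets without semidefinite descriptions.
Fawzi \cite{fawzi} showed that the set of all bi-partite separable states is such a set beyond $2\otimes 3$,
and Qian and Zhang \cite{QZ} obtained results of this kind for separable Toeplitz states. Such results do not
pass to sections, and we will see that separable three qubit {\sf X}-states do have a semidefinite description.
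The next section collects the notations and states our results precisely.

\section{Notations and summary of the results}

We follow the notations of \cite{HHK}. Let $I_{[n]}=\{0,1\}^n$ be the set of $n$-bit indices, and let
$\bar\bfi$ be obtained from $\bfi$ by switching all digits. We write $\calv_n^+$ for the set of nonnegative
functions on $I_{[n]}$, and $\calv_n^\sa$ for the real space of complex functions with
$c_{\bar\bfi}=\bar c_\bfi$. For $a\in\calv_n^+$ and $c\in\calv_n^\sa$, the matrix $X(a,c)$ has $a_\bfi$ at
the position $(\bfi,\bfi)$, $c_\bfi$ at $(\bfi,\bar\bfi)$, and zero elsewhere. A state $X(a,c)$ is
GHZ diagonal when $a_\bfi=a_{\bar\bfi}$ for all $\bfi$ and $c$ is real.

For $z\in(\mathbb C\setminus\{0\})^n$, put $\tilde z_\bfi=z^\bfi=\prod_k z_k^{1-2\bfi(k)}$. With the pairing
$\lan u,c\ran=\sum_\bfi u_\bfi c_\bfi$, the half-line $\mathbb R_+=(0,\infty)$ and the unit circle $\mathbb T$, define
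$$
\begin{aligned}
\delta_n(s)&=\inf_{r\in\mathbb R_+^n}\lan s,\tilde r\ran, &\qquad
\Delta_n(a)&=\inf\{\lan s,a\ran: s\in\calv_n^+,\ \delta_n(s)=1\},\\
\|u\|_{\xx_n}&=\max_{\alpha\in\mathbb T^n}\lan u,\tilde\alpha\ran, &
\|c\|'_{\xx_n}&=\max\{\lan u,c\ran: u\in\calv_n^\sa,\ \|u\|_{\xx_n}=1\}.
\end{aligned}
$$
Our starting point is the following.

\begin{theorem}[{\cite[Theorems 4.4 and 4.5]{HHK}}]\label{HHK}
A state $X(a,c)$ is separable if and only if $\Delta_n(a)\ge\|c\|'_{\xx_n}$. This inequality is also
necessary for the separability of any state with diagonal $a$ and anti-diagonal $c$.
\end{theorem}

The set $\{\tilde\alpha:\alpha\in\mathbb T^n\}$ is compact and symmetric about the origin. Hence
the unit ball of the dual norm is
$$
K_n=\conv\{\tilde\alpha:\alpha\in\mathbb T^n\}.
$$
Since $\Delta_n({\bf 1})=1$ for the constant function ${\bf 1}$, we have
\begin{equation}\label{section}
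2^{-n}X({\bf 1},c)\ \text{is a separable state}\quad\Longleftrightarrow\quad c\in K_n.
\end{equation}
We denote by $K_n^{\mathbb R}$ the set of real vectors in $K_n$.

A vector in $\calv_n^\sa$ is determined by its entries at indices beginning with $0$. With
$w=\alpha_1\cdots\alpha_n$ and $z_k=\alpha_{k+1}^{-2}$, we have
\begin{equation}\label{coord}
\alpha^{0\bfj}=w\,z_1^{\bfj(1)}\cdots z_{n-1}^{\bfj(n-1)},\qquad \bfj\in I_{[n-1]},
\end{equation}
and $(w,z_1,\dots,z_{n-1})$ runs through all of $\mathbb T^n$. Define $c^+_{0\bfj k}=c_{0\bfj}$ for
$c\in\calv_n^\sa$ and $d^-_{0\bfj}=d_{0\bfj0}$ for $d\in\calv_{n+1}^\sa$. By (\ref{coord}), these linear maps
send $K_n$ into $K_{n+1}$ and $K_{n+1}$ into $K_n$, respectively. They preserve real vectors, and $(c^+)^-=c$. Therefore,
\begin{equation}\label{lift}
\|c^+\|'_{\xx_{n+1}}=\|c\|'_{\xx_n},\qquad (K_{n+1})^-=K_n,\qquad (K_{n+1}^{\mathbb R})^-=K_n^{\mathbb R}.
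\end{equation}

We also write $W_u(\theta)=\lan u,\tilde\alpha\ran$ with $\alpha_k=e^{\ii\theta_k}$. The functions $W_u$ form
the space $\calw_n$ of real $n$-linear forms in the unit vectors $(\cos\theta_k,\sin\theta_k)$, and
$\|u\|_{\xx_n}=\max|W_u|$. This space is invariant under translations of $\theta$, and real vectors $u$
correspond to even functions.

A nonempty finite multiset $T$ of indices is {\sl balanced} if, at each position, half of its members have the digit $0$.
It is {\sl irreducible} if it is not a union of two balanced multisets. Put
$$
a^T=\Bigl(\prod_{\bfi\in T}a_\bfi\Bigr)^{1/\#T},\qquad
\tilde\Delta_n(a)=\inf\{a^T: T\ \text{is balanced and irreducible}\}.
$$
It was shown in \cite[Proposition 5.1]{HHK} that $\Delta_n(a)\le a^T$ for every balanced $T$.
We prove in Theorem \ref{diag} that
$$
\Delta_n(a)=\tilde\Delta_n(a),\qquad n=1,2,\dots,
$$
and determine exactly which multisets are needed. Theorems \ref{three} and \ref{formula} give the separability
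condition and the dual norm in closed form for all three qubit {\sf X}-states. Theorem \ref{cheb}
expresses $\|c\|'_{\xx_n}$ by Chebyshev polynomials when $c_{00\dots0}$ is unimodular and all
other entries $c_{0\bfj}$ are $1$.

The remaining results show how far such formulae can go. By Theorem \ref{radical}, the dual norm
of an integer vector need not be expressible by radicals when $n\ge4$, and this happens with entries
$\pm1$ when $n\ge11$. By Theorem \ref{nosdp}, separable {\sf X}-states have a semidefinite
description for $n\le3$ and have none for $n\ge5$. Separable GHZ diagonal states have none for $n\ge6$.

\section{Diagonal parts and balanced multisets}

For an index $\bfi$, put $\sigma(\bfi)=(1-2\bfi(k))_{k=1}^n\in\{\pm1\}^n$, and consider the polytope
$$
P_n=\Bigl\{p\in\calv_n^+:\ \sum_\bfi p_\bfi=1,\ \sum_\bfi p_\bfi\,\sigma(\bfi)=0\Bigr\}.
$$
Dividing the multiplicities of a balanced multiset $T$ by $\#T$, we get a rational point $p^T$ of $P_n$.
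We call a balanced multiset {\sl extremal} if the vectors $\sigma(\bfi)$ of its distinct members are affinely
independent and its multiplicities have no common divisor. Let $\cale_n$ be the family of extremal multisets.
Each of them has at most $n+1$ distinct members.

A point of $P_n$ is a vertex if and only if the vectors $(1,\sigma(\bfi))$ on its support are linearly
independent, and vertices are rational. Thus $T\mapsto p^T$ is a bijection from $\cale_n$ onto the set of
vertices of $P_n$. An extremal multiset $T$ is irreducible. Indeed, a splitting into balanced multisets $T_1$ and $T_2$
would force $p^{T_1}=p^T$ with $\#T_1<\#T$, which is impossible for coprime multiplicities.

The proof below uses linear programming duality, in the way it is used for balanced collections in game
theory \cite{shapley}. A condition of the form $\lambda\tilde r\le a$ also appears in \cite[Theorem 2]{lyu}.

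\begin{theorem}\label{diag}
For every $n$ and every $a\in\calv_n^+$, we have
$$
\Delta_n(a)=\tilde\Delta_n(a)=\min_{T\in\cale_n}a^T,
$$
and no member of $\cale_n$ can be omitted from this formula. If all entries of $a$ are positive,
then $\Delta_n(a)$ is the largest $\lambda$ such that $\lambda\tilde r\le a$ for some $r\in\mathbb R_+^n$.
\end{theorem}

\begin{proof}
Put $\mu=\min_{T\in\cale_n}a^T$. We already have $0\le\Delta_n(a)\le\tilde\Delta_n(a)\le\mu$.
If $a_\bfi=0$ for some $\bfi$, then $\mu=0$ because $\{\bfi,\bar\bfi\}\in\cale_n$. So we assume that all
entries are positive. Since $\log a^T=\lan p^T,\log a\ran$, the number $\log\mu$ is the minimum of
$\lan p,\log a\ran$ over $P_n$. By duality, it is also the largest $\ell$ for which the system
$$
\ell+\lan\sigma(\bfi),x\ran\le\log a_\bfi,\qquad\bfi\in I_{[n]},
$$
has a solution $x\in\mathbb R^n$. With $r_k=e^{x_k}$, this says that $\mu$ is the largest $\lambda$ with
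$\lambda\tilde r\le a$ for some $r$. For an optimal $r$ and every $s\in\calv_n^+$, we get
$$
\lan s,a\ran\ge\mu\lan s,\tilde r\ran\ge\mu\,\delta_n(s).
$$
Therefore $\Delta_n(a)\ge\mu$.

Finally, fix $T\in\cale_n$, and put $a_\bfi=1$ for $\bfi\in T$ and $a_\bfi=2$ otherwise. By affine
independence, $p^T$ is the only point of $P_n$ supported in $T$. Hence $a^T=1<a^{S}$ for every other $S\in\cale_n$.
\end{proof}

Combining this with Theorem \ref{HHK}, we have the following.

\begin{corollary}\label{cor-diag}
An $n$-qubit state $X(a,c)$ is separable if and only if
$$
\prod_{\bfi\in T}a_\bfi\ \ge\ \bigl(\|c\|'_{\xx_n}\bigr)^{\#T}\qquad\text{for every } T\in\cale_n.
$$
These inequalities hold for every separable state with diagonal $a$ and anti-diagonal $c$.
\end{corollary}

The proof also shows what a decomposition looks like. Suppose that $X(a,c)$ is separable and
$\lambda=\Delta_n(a)>0$. Writing $c/\lambda\in K_n$ as a convex combination $\sum_jq_j\tilde\alpha_j$, we have
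$$
X(a,c)=\lambda\sum_jq_jX(\tilde r,\tilde\alpha_j)+X(a-\lambda\tilde r,0).
$$
Each $X(\tilde r,\tilde\alpha_j)$ is separable by \cite[Theorem 5.3]{HHK}, and a single $r$ serves for all $j$.

\section{Separability of three qubit {\sf X}-states}

In this section we write $(c_1,c_2,c_3,c_4)=(c_{000},c_{001},c_{010},c_{011})$, and similarly for $u$.
By (\ref{coord}), the ball $K_3$ is the convex hull of the vectors $(w,wz,w',w'z)$ with $w,w',z\in\mathbb T$, and
$$
\|u\|_{\xx_3}=2\max_{z\in\mathbb T}\bigl(|u_1+u_2z|+|u_3+u_4z|\bigr).
$$
The equivalence of (i) and (ii) below is in substance Tonge's theorem \cite{tonge} that the complex
Grothendieck constant for $2\times2$ matrices is one. For real entries, (\ref{landau}) is
Landau's inequality \cite{landau} for quantum correlations. We give a direct proof.

\begin{proposition}\label{lmi}
For $c\in\calv_3^\sa$ and $t\ge0$, the following are equivalent:
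\begin{enumerate}
\item[(i)] $\|c\|'_{\xx_3}\le t$;
\item[(ii)] there exists $\gamma\in\mathbb C$ such that
$\begin{pmatrix}t&\bar c_j&\bar c_{j+1}\\ c_j&t&\bar\gamma\\ c_{j+1}&\gamma&t\end{pmatrix}$
is positive semidefinite for $j=1$ and $j=3$;
\item[(iii)] $t\ge\|c\|_\infty$ and
\begin{equation}\label{landau}
|\bar c_1c_2-\bar c_3c_4|\le\sqrt{(t^2-|c_1|^2)(t^2-|c_2|^2)}+\sqrt{(t^2-|c_3|^2)(t^2-|c_4|^2)}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For $t=0$, each condition says that $c=0$. So we may assume that $t=1$. Condition (ii) is convex in $c$.
It holds for $c=(w,wz,w',w'z)$ with $\gamma=z$, since both matrices are then positive of rank one.
This gives (i) $\Longrightarrow$ (ii).

Taking Schur complements, we rewrite (ii) as
\begin{equation}\label{schur}
\begin{pmatrix}c_j\\c_{j+1}\end{pmatrix}\begin{pmatrix}\bar c_j&\bar c_{j+1}\end{pmatrix}
\le\begin{pmatrix}1&\bar\gamma\\ \gamma&1\end{pmatrix},\qquad j=1,3.
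\end{equation}
This implies $|\gamma|\le1$ and, for every $u\in\calv_3^\sa$,
$$
|u_jc_j+u_{j+1}c_{j+1}|^2\le\ell_j(\gamma):=|u_j|^2+|u_{j+1}|^2+2\,\re(\bar u_ju_{j+1}\gamma).
$$
For two real affine functions on the plane, there is a direction in which neither decreases. Moving from
$\gamma$ in that direction, we reach $z\in\mathbb T$ with $\ell_j(\gamma)\le\ell_j(z)=|u_j+u_{j+1}z|^2$ for
$j=1,3$. Hence
$$
\lan u,c\ran=2\,\re\sum_{j=1}^4u_jc_j\le2\bigl(|u_1+u_2z|+|u_3+u_4z|\bigr)\le\|u\|_{\xx_3},
$$
which proves (ii) $\Longrightarrow$ (i).

Finally, (\ref{schur}) holds if and only if $\|c\|_\infty\le1$ and, for $j=1,3$, the point $\gamma$ lies in the
closed disc with center $\bar c_jc_{j+1}$ and radius $\sqrt{(1-|c_j|^2)(1-|c_{j+1}|^2)}$.
The two discs meet if and only if (\ref{landau}) holds.
\end{proof}

By Theorem \ref{HHK} and the value of $\Delta_3(a)$, we obtain a test which involves no optimization.

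\begin{theorem}\label{three}
For a three qubit state $X(a,c)$, let $t$ be the smallest of the six numbers
$$
\sqrt{a_{0\bfj}\,a_{1\bar\bfj}}\ \ (\bfj\in I_{[2]}),\qquad
\sqrt[4]{a_{000}a_{011}a_{101}a_{110}},\qquad\sqrt[4]{a_{111}a_{100}a_{010}a_{001}}.
$$
Then $X(a,c)$ is separable if and only if $t\ge\|c\|_\infty$ and {\rm(\ref{landau})} holds.
\end{theorem}

We can also solve (\ref{landau}) for $t$. Let $e_1,e_2,e_3$ be the first three elementary symmetric functions of
the four numbers $m_j=|c_j|^2$, and put
$$
\kappa=c_1\bar c_2\bar c_3c_4,\qquad A=4e_2-e_1^2-8\,\re\kappa,\qquad B=e_3-e_1\re\kappa.
$$

\begin{theorem}\label{formula}
If {\rm(\ref{landau})} holds with $t=\|c\|_\infty$, then $\|c\|'_{\xx_3}=\|c\|_\infty$. Otherwise, $A>0$ and
$$
\bigl(\|c\|'_{\xx_3}\bigr)^2=\frac{2\bigl(B+\sqrt{B^2-A\,(\im\kappa)^2}\,\bigr)}{A}.
$$
\end{theorem}

\begin{proof}
The first case is clear from Proposition \ref{lmi}. For $x\ge\max_jm_j$, put
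$$
R_1=\sqrt{(x-m_1)(x-m_2)},\qquad R_2=\sqrt{(x-m_3)(x-m_4)},\qquad D=|\bar c_1c_2-\bar c_3c_4|.
$$
In the second case, $x_0=(\|c\|'_{\xx_3})^2$ is the point, larger than $\max_jm_j$, at which the increasing function
$R_1+R_2$ equals $D$. Using $D^2=m_1m_2+m_3m_4-2\,\re\kappa$, we expand
$$
\begin{aligned}
\Phi(x):&=\bigl((R_1+R_2)^2-D^2\bigr)\bigl(D^2-(R_1-R_2)^2\bigr)\\
&=2D^2(R_1^2+R_2^2)-(R_1^2-R_2^2)^2-D^4=Ax^2-4Bx+4(\im\kappa)^2.
\end{aligned}
$$
At $x_0$, the first factor changes sign from negative to positive, and the second equals $4R_1R_2>0$.
So the polynomial $\Phi$ is negative just to the left of $x_0>0$ and positive just to the right, while $\Phi(0)\ge0$.
It follows that $A>0$ and $x_0$ is the larger root.
\end{proof}

For example, if $|c_j|=1$ for all $j$ and $\kappa=e^{\ii\phi}$, then we get
$\|c\|'_{\xx_3}=\sqrt{1+|\sin(\phi/2)|}$, which is the value found in \cite{HK_phase}.

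\section{Anti-diagonal entries with a common magnitude}

We extend the last example to $n$ qubits. For $0<\phi<2\pi$, define $c^\phi\in\calv_n^\sa$ by
$$
c^\phi_{00\dots0}=e^{\ii\phi},\qquad c^\phi_{11\dots1}=e^{-\ii\phi},\qquad c^\phi_\bfi=1\ \text{ otherwise}.
$$
Let $T_n$ and $U_n$ be the Chebyshev polynomials of the first and the second kind. The extremal function
below is a dilated Chebyshev polynomial, as in classical problems on bounded polynomials with two prescribed
values \cite{RV}.

\begin{theorem}\label{cheb}
Let $n\ge3$ and $\theta_0=(\phi-\pi)/(2n-2)$. Then the equation
\begin{equation}\label{eq-cheb}
U_{n-1}(x)=2\sin\frac\phi2\,\Bigl(\frac x{\cos\theta_0}\Bigr)^{n-1}
\end{equation}
has a unique solution $x>\cos(\pi/n)$, and $\|c^\phi\|'_{\xx_n}=U_{n-2}(x)$.
\end{theorem}

\begin{proof}
Put $\beta=1-e^{\ii\phi}$. Then $\beta=|\beta|e^{\ii(n-1)\theta_0}$ with
$|\beta|=2\sin(\phi/2)=2\cos((n-1)\theta_0)$. The function
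$$
\frac{U_{n-1}(x)}{x^{n-1}}=2^{n-1}\prod_{0<j<n/2}\Bigl(1-\frac{\cos^2(j\pi/n)}{x^2}\Bigr)
$$
increases strictly from $0$ on $[\cos(\pi/n),\infty)$. Since $(n-1)|\theta_0|<\pi/2$, we have
$\cos\theta_0>\cos(\pi/n)$ and
$$
U_{n-1}(\cos\theta_0)=\sum_{k=0}^{n-1}\cos((n-1-2k)\theta_0)\ge|\beta|.
$$
Therefore (\ref{eq-cheb}) has a unique solution $x>\cos(\pi/n)$, and $\rho:=x/\cos\theta_0\le1$.

The vector $c^\phi$ is invariant under permutations of qubits. By averaging, it suffices to pair it with
permutation invariant $u$. By Banach's theorem \cite{banach}, a symmetric multi-linear form on a Euclidean space attains
its norm on the diagonal. So $\|u\|_{\xx_n}=\max|f|$ for $f(\theta)=W_u(\theta,\dots,\theta)$.
These functions $f$ fill the space $\calf_n$ of real trigonometric polynomials with frequencies
$n,n-2,\dots,-n$, and $u_{00\dots0}$ is the Fourier coefficient $\hat f(n)$. Hence $\|c^\phi\|'_{\xx_n}$ is the norm
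of the functional
$$
\Lambda(f):=-\lan u,c^\phi\ran=2\,\re\bigl(\beta\hat f(n)\bigr)-f(0)
$$
on $\calf_n$ with the supremum norm.

Consider $g(\theta)=U_{n-1}(\rho\cos(\theta-\theta_0))\in\calf_{n-1}$. We have
$\hat g(n-1)=\rho^{n-1}e^{-\ii(n-1)\theta_0}$, and so (\ref{eq-cheb}) gives
$$
\Lambda\bigl(g(\theta)\cos(\theta-\psi)\bigr)=\bigl(|\beta|\rho^{n-1}-U_{n-1}(x)\bigr)\cos\psi=0
$$
for every $\psi$. Matching the top coefficients, we write any $f\in\calf_n$ as $f=gh+f_1$ with
$h\in\calf_1$ and $f_1\in\calf_{n-2}$. Then $\Lambda(f)=-f_1(0)$.

The function $\rho\cos(\theta-\theta_0)$ equals $x$ at $0$ and $-x$ at $\pi$. So there are
$0<\tau_1<\dots<\tau_{n-1}<\pi$ with $\rho\cos(\tau_j-\theta_0)=\cos(j\pi/n)$. These are zeros of $g$, and hence
$f_1(\tau_j)=f(\tau_j)$. Lagrange interpolation in $\calf_{n-2}$ gives
$$
\Lambda(f)=-\sum_{j=1}^{n-1}l_jf(\tau_j),\qquad l_j=\prod_{k\ne j}\frac{\sin\tau_k}{\sin(\tau_k-\tau_j)},
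$$
where $l_j$ has the sign $(-1)^{j-1}$. The function $f_*(\theta)=T_n(\rho\cos(\theta-\theta_0))\in\calf_n$
satisfies $|f_*|\le1$ and $f_*(\tau_j)=(-1)^j$. Therefore $\Lambda$ attains its norm at $f_*$, and
$$
\Lambda(f_*)=|\beta|\rho^n\cos\theta_0-T_n(x)=xU_{n-1}(x)-T_n(x)=U_{n-2}(x).
$$
\end{proof}

For $\phi=\pi$, the equation (\ref{eq-cheb}) is $U_{n-1}(x)=2x^{n-1}$. It gives the values $\sqrt2$ for $n=3$ and
$5/3$ for $n=4$.

\section{Dual norms which are not given by radicals}

For $n\le2$ we have $\|c\|'_{\xx_n}=\|c\|_\infty$ by \cite{HHK}, and for $n=3$ square roots suffice. To see that this
stops at four qubits, we evaluate the dual norm on one more family. For $-1\le g\le1$, put
$G_g=\left(\begin{smallmatrix}1&g\\g&1\end{smallmatrix}\right)$. For $|g|<1$ and $x=(x_0,x_1)\in\mathbb R^2$, put
$$
N_g(x)=x^\ttt G_g^{-1}x=\frac{x_0^2+x_1^2-2gx_0x_1}{1-g^2}.
$$

\begin{proposition}\label{four}
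Let $x^0,x^1,y^0,y^1\in\mathbb R^2$ with $|x^1_0|\ne|x^1_1|$ and $|y^1_0|\ne|y^1_1|$. Define $c\in\calv_4^\sa$ by
$c_{0sjk}=x^s_jy^s_k$. Then
$$
\bigl(\|c\|'_{\xx_4}\bigr)^2=\min_{-1<g,g'<1}\ \max_{s=0,1}\ N_g(x^s)N_{g'}(y^s).
$$
\end{proposition}

\begin{proof}
By (\ref{coord}) and convexity, $\|c\|'_{\xx_4}\le t$ holds if and only if
\begin{equation}\label{moment}
x^s_jy^s_k=t\,\mathbb E\bigl[w_sz^jz'^k\bigr],\qquad s,j,k=0,1,
\end{equation}
for some finitely valued random variables with $z,z'\in\mathbb T$ and $|w_0|,|w_1|\le1$.

Suppose that (\ref{moment}) holds, and put $g=\mathbb E[\re z]$ and $g'=\mathbb E[\re z']$. For $p,q\in\mathbb R^2$, the
Cauchy-Schwarz inequality gives
$$
(p^\ttt x^s)^2(q^\ttt y^s)^2\le t^2\,\mathbb E|p_0+p_1z|^2\ \mathbb E|q_0+q_1z'|^2
=t^2\,(p^\ttt G_gp)(q^\ttt G_{g'}q).
$$
If $|g|=1$, then the choice $s=1$, $p=(1,-g)$, $q=y^1$ contradicts the assumption. So $|g|<1$, and likewise $|g'|<1$.
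Taking $p=G_g^{-1}x^s$ and $q=G_{g'}^{-1}y^s$, we get $N_g(x^s)N_{g'}(y^s)\le t^2$.

Conversely, fix $g,g'$ and define $t>0$ by $t^2=\max_sN_g(x^s)N_{g'}(y^s)$. Let $z$ take the two values
$g\pm\ii\sqrt{1-g^2}$ with equal probabilities. With $p=G_g^{-1}x^s$, the variable $\varphi_s=p_0+p_1\bar z$ satisfies
$\mathbb E[\varphi_sz^j]=x^s_j$ and $|\varphi_s|^2=N_g(x^s)$. Construct $z'$ and $\psi_s$ from $g'$ and $y^s$ in the same way,
independently of $z$. Then (\ref{moment}) holds with $w_s=\varphi_s\psi_s/t$.
\end{proof}

We now apply Galois theory, as Bajaj \cite{bajaj} did for problems of geometric optimization. We use Dedekind's
theorem: if a monic integer polynomial is square-free modulo a prime, then the degrees of its irreducible
factors modulo that prime form the cycle type of an element of its Galois group.

\begin{theorem}\label{radical}
In each of the following cases, there exists $c\in\calv_n^\sa$ such that $\|c\|'_{\xx_n}$ lies in no radical
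extension of $\mathbb Q$:
\begin{enumerate}
\item[(i)] $n\ge4$, and the entries of $c$ are integers;
\item[(ii)] $n\ge11$, and the entries of $c$ are $\pm1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{lift}), it suffices to treat $n=4$ and $n=11$. In both cases we show that the square of the dual norm generates a
quintic field whose Galois closure is not solvable.

For (i), take $x^0=(7,5)$, $y^0=(4,0)$ and $x^1=y^1=(5,3)$ in Proposition \ref{four}, so that
$$
(c_{0000},c_{0001},\dots,c_{0111})=(28,\,0,\,20,\,0,\,25,\,15,\,15,\,9).
$$
We have to minimize the larger of the two functions
$$
F_0=\frac{16\,(74-70g)}{(1-g^2)(1-g'^2)},\qquad F_1=\frac{(34-30g)(34-30g')}{(1-g^2)(1-g'^2)}.
$$
For $x_0>x_1\ge0$, the only critical point of $g\mapsto N_g(x)$ in $(-1,1)$ is $x_1/x_0$. So the only critical point of
$F_0$ is $(5/7,0)$, where $F_0<F_1$. The only critical point of $F_1$ is $(3/5,3/5)$, where $F_1<F_0$. Hence the minimum is attained on the
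curve $F_0=F_1$. This curve is parametrized by
$$
g=\frac{148-17\xi}{140-15\xi},\qquad g'=\frac{17-2\xi}{15},\qquad 4<\xi<9,
$$
and the common value on it is
$$
R(\xi)=\frac{5625\,\xi\,(28-3\xi)}{(\xi-1)(\xi-4)(\xi-9)(\xi-16)}.
$$
Differentiating, we see that $(\|c\|'_{\xx_4})^2=R(\xi_0)$ for a root $\xi_0$ of
$$
h(\xi)=\xi^5-29\xi^4+280\xi^3-864\xi^2-576\xi+2688.
$$

The $2$-adic valuations of the coefficients, starting from the constant term, are $7,6,5,3,0,0$. By the Newton polygon,
$h$ is the product over $\mathbb Q_2$ of an irreducible quartic and a linear factor whose root is a unit. If $h$ were
reducible over $\mathbb Q$, it would therefore have an odd integer root. This root would divide $21$ and be congruent to $5$ modulo $8$.
But $h(-3)=-13512$ and $h(21)=646800$, so $h$ is irreducible. Moreover,
$$
h(\xi)\equiv\xi(\xi-2)(\xi+2)(\xi^2-\xi+4)\pmod 7
$$
with an irreducible quadratic factor. Thus the Galois group contains a $5$-cycle and a transposition, and so it is $S_5$.
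The number $R(\xi_0)$ is irrational, since otherwise $\xi_0$ would have degree at most four. Hence it generates $\mathbb Q(\xi_0)$.

For (ii), take $c=c^\pi$ and $n=11$ in Theorem \ref{cheb}. The equation $U_{10}(x)=2x^{10}$ says that $y=x^{-2}$ is a root of
$$
y^5-60y^4+560y^3-1792y^2+2304y-1022.
$$
This is an Eisenstein polynomial at $2$. Modulo $5$ it equals $(y-2)(y-3)(y^3-y-2)$, with an irreducible cubic factor.
So the order of its Galois group is divisible by $15$, and the group is $A_5$ or $S_5$. With $s=2x$, we have
$$
\|c\|'_{\xx_{11}}=U_9(x)=s^9-8s^7+21s^5-20s^3+5s.
$$
For any extension $v$ of the $2$-adic valuation, $v(y)=1/5$. Thus $v(s)=9/10$ and $v(U_9(x)^2)=9/5$. Hence $U_9(x)^2\in\mathbb Q(y)$ is
irrational, and it generates $\mathbb Q(y)$.
\end{proof}

By (\ref{section}), the GHZ diagonal state $2^{-n}X({\bf 1},tc)$ is separable exactly for $|t|\le1/\|c\|'_{\xx_n}$.
For the vectors above, no expression built from the entries and rational constants by arithmetic operations, radicals and
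case distinctions gives this threshold.

\section{Semidefinite descriptions of separability}

A convex set is called a {\sl spectrahedral shadow} if it is an affine image of a set $\{v:M(v)\ge0\}$,
where $M$ is an affine map into symmetric matrices of a fixed finite size. This is what we mean by a semidefinite description.
Affine images and affine sections of spectrahedral shadows are again spectrahedral shadows.

The next lemma is a form of Scheiderer's obstruction \cite{sch}. Its proof follows the elementary approach of
Fawzi \cite{fawzi}, which rests on the factorization theorem of Gouveia, Parrilo and Thomas \cite{GPT}.

\begin{lemma}\label{obstruction}
Let $\gamma:\mathbb R^m\to\mathbb R^d$ be given by trigonometric polynomials, and suppose that $K=\conv\gamma(\mathbb R^m)$ is
a spectrahedral shadow. Then there is a dense set $\Omega\subset\mathbb R^m$ with the following property.
Let $\theta^0\in\Omega$, let $f_\eps$ be uniformly bounded nonnegative functions which are affine in $\gamma$, and let
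$L_\eps:\mathbb R^3\to\mathbb R^m$ be linear maps of norm $O(\eps)$. If
$$
\lim_{\eps\to0^+}\eps^{-2k}f_\eps(\theta^0+L_\eps\xi)=q(\xi),\qquad\xi\in\mathbb R^3,
$$
for a positive integer $k$, then $q$ is a sum of squares of polynomials.
\end{lemma}

\begin{proof}
Write $K=\pi(S)$ with $S=\{v:M(v)\ge0\}$. Restricting $M$ to the affine hull of $S$ and removing the common kernel,
we may assume that $M(v_0)$ is positive definite for some $v_0$. By semialgebraic choice \cite{BCR}, there is a
semialgebraic map $v:\mathbb T^m\to S$ with $\pi\circ v=\gamma$. The map $F=(M\circ v)^{1/2}$ is semialgebraic. So, as a
function of the angles, it is smooth on a dense open set $\Omega$.

Write $f_\eps=\ell_\eps\circ\gamma$ with $\ell_\eps$ affine. Then $\ell_\eps\circ\pi\ge0$ on $S$. By semidefinite duality
\cite{BN}, there are a positive semidefinite matrix $B_\eps$ and a number $b_\eps\ge0$ with
$\ell_\eps\circ\pi={\rm tr}(B_\eps M)+b_\eps$. Evaluating at $v_0$, we get
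${\rm tr}(B_\eps M(v_0))\le\max f_\eps$, so the matrices $B_\eps$ are bounded. We also have
$$
f_\eps=\|B_\eps^{1/2}F\|_2^2+b_\eps
$$
with the Hilbert-Schmidt norm. Let $F_k$ be the Taylor polynomial of degree $k$ of $F$ at $\theta^0$. For each fixed $\xi$,
$$
\eps^{-k}B_\eps^{1/2}F(\theta^0+L_\eps\xi)=\eps^{-k}B_\eps^{1/2}F_k(L_\eps\xi)+O(\eps),
$$
and the left side is bounded. So $q$ is the pointwise limit of the polynomials
$\eps^{-2k}\bigl(\|B_\eps^{1/2}F_k(L_\eps\xi)\|_2^2+b_\eps\bigr)$. They belong to the cone of sums of squares of
polynomials of degree at most $k$, which is closed.
\end{proof}

Our limits will be the polynomials
$$
q_\kappa(\xi)=1+\xi_1^2\xi_2^2+\xi_2^2\xi_3^2+\xi_3^2\xi_1^2-4\kappa\,\xi_1\xi_2\xi_3
$$
of Choi and Lam \cite{CL}. If $q_\kappa$ is a sum of squares, then its Newton polytope allows only the monomials
$1,\xi_1\xi_2,\xi_2\xi_3,\xi_3\xi_1$ in the summands, which forces $\kappa=0$. We also use the inequality
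\begin{equation}\label{amgm}
\eps^4+\xi_1^2\xi_2^2+\xi_2^2\xi_3^2+\xi_3^2\xi_1^2\ge4\eps\,|\xi_1\xi_2\xi_3|
\end{equation}
between arithmetic and geometric means. In the five qubit case, one of the quartic terms of $q_1$ is produced
by a second order perturbation.

\begin{proposition}\label{five}
The ball $K_5$ is not a spectrahedral shadow.
\end{proposition}

\begin{proof}
The affine functions of $\tilde\alpha$ form the space $\mathbb R+\calw_5$. We use the angles
$$
p=\theta_1-\theta_2,\quad x=\theta_1+\theta_2,\quad v=\theta_3+\theta_4,\quad z=\theta_3-\theta_4,\quad y=\theta_5,
$$
and put $w=v-y$. The space $\calw_5$ is spanned by the products of three factors, one from each of
$$
\{\cos p,\sin p,\cos x,\sin x\},\qquad\{\cos v,\sin v,\cos z,\sin z\},\qquad\{\cos y,\sin y\}.
$$
For $0<\eps\le1$, put $t=\eps^5$ and
$$
\begin{aligned}
G&=\cos z\sin y,\\
H&=\cos p\sin v\sin y+4(\cos p-\cos x)(\cos w-\cos z\cos y)-4\eps\sin x\sin z\sin y+\eps^4,\\
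f_\eps&=1-\cos p\cos w-2t\,G\sin p+2t^2H+Ct^3,
\end{aligned}
$$
where the constant $C$ is chosen below. Then $H$ and $f_\eps$ belong to $\mathbb R+\calw_5$.

We first show that $f_\eps\ge0$. Put $E=H-G^2$ and $\eta=\sqrt{2-2\cos p\cos w}$. When $p\equiv w\equiv0$ modulo $2\pi$, we have
\begin{equation}\label{E}
E=\sin^2y\sin^2z+4(1-\cos x)(1-\cos y\cos z)-4\eps\sin x\sin y\sin z+\eps^4.
\end{equation}
This is nonnegative by (\ref{amgm}), because
$$
2(1-\cos x)\ge\sin^2x,\qquad2(1-\cos y\cos z)\ge\sin^2y+\sin^2z.
$$
The other zeros of $\eta$ have $p\equiv w\equiv\pi$. They are reduced to the former by adding $\pi$ to $\theta_1$ and $\theta_5$, which does not
change $E$. So $E\ge0$ wherever $\eta=0$.

The identity $\eta^2=(\cos p-\cos w)^2+\sin^2p+\sin^2w$ shows that $|\sin p|\le\eta$, and that the
distance to the zero set of $\eta$ is at most a constant multiple of $\eta$. Since $E$ is Lipschitz uniformly in $\eps$,
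there is $A>0$, independent of $\eps$, with $E\ge-A\eta$ everywhere. With $s=\eta-2t|G|$, we have $\eta\le s+2t$ and
$$
\begin{aligned}
f_\eps&=\tfrac12\eta^2-2t\,G\sin p+2t^2G^2+2t^2E+Ct^3\\
&\ge\tfrac12s^2-2At^2(s+2t)+Ct^3\ \ge\ (C-4A)t^3-2A^2t^4.
\end{aligned}
$$
Thus $f_\eps\ge0$ for $C=4A+2A^2$.

Now define $L_\eps\xi$ by
$$
(x,y,z)=\eps\xi,\qquad v=y,\qquad p=2t\eps\xi_2.
$$
At this point, we have $w=0$ and $G=\eps\xi_2+O(\eps^3)$, so that
$$
\tfrac12\eta^2-2t\,G\sin p+2t^2G^2=\tfrac12(p-2tG)^2+O(t^4)=O(t^2\eps^6).
$$
Replacing $p$ by $0$ changes $E$ by $O(t^2)$. So (\ref{E}) gives $E=\eps^4q_1(\xi)+O(\eps^6)$. Since
$t^2\eps^4=\eps^{14}$ and $t^3=\eps^{15}$, we conclude that
$$
\lim_{\eps\to0^+}\eps^{-14}f_\eps(L_\eps\xi)=2q_1(\xi).
$$
The space $\calw_5$ is translation invariant, so the same limit is obtained at any point $\theta^0$. As $q_1$ is not a
sum of squares, Lemma \ref{obstruction} completes the proof.
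\end{proof}

For real anti-diagonals, translations are not available. We pass to a face instead.

\begin{proposition}\label{six}
The set $K_6^{\mathbb R}$ is not a spectrahedral shadow.
\end{proposition}

\begin{proof}
Since $K_6$ is invariant under conjugation, $K_6^{\mathbb R}$ is the convex hull of the vectors $\re\tilde\alpha$. The linear
functions of $\re\tilde\alpha$ are the even elements of $\calw_6$. For $k=1,2,3$, put $p_k=\theta_{2k-1}-\theta_{2k}$ and
$x_k=\theta_{2k-1}+\theta_{2k}$. The even function
$$
\cos p_3\cos(p_1-p_2)+\sin p_3\sin(p_1+p_2)\in\calw_6
$$
has the maximum $\sqrt2$. It is attained exactly at
$$
(p_1,p_2,p_3)=\pm\tfrac\pi4(1,1,1)+\pi(j_1,j_2,j_3),
$$
with integers $j_k$ whose sum is even. The vector $\re\tilde\alpha$ is unchanged by $\theta\mapsto-\theta$, and by the simultaneous shifts
$\theta_{2k-1}\mapsto\theta_{2k-1}+\pi j_k$. Hence the face exposed by this function is $K=\conv\gamma(\mathbb R^3)$, where $\gamma(x)$ is
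the value of $\re\tilde\alpha$ at $p_1=p_2=p_3=\pi/4$. If $K_6^{\mathbb R}$ were a spectrahedral shadow, then so would be $K$.

Consider a product $\varphi_1(x_1)\varphi_2(x_2)\varphi_3(x_3)$ with $\varphi_k\in\{1,\cos,\sin\}$. It is affine in $\gamma$ if no
factor is a sine. It is also affine in $\gamma$ if some factor is $1$, because that factor can be written as
$\sqrt2\cos p_k$ or $\sqrt2\sin p_k$, whichever makes the product even. Take $x^0\in\Omega$ with
$\kappa=\prod_k\sin x_k^0\ne0$, and put
$$
l_k=\cos x_k^0-\cos x_k,\qquad Q_k=|e^{\ii x_k}-e^{\ii x_k^0}|^2\ge l_k^2.
$$
Then $f_\eps=\eps^4+Q_1Q_2+Q_2Q_3+Q_3Q_1-4\eps\,l_1l_2l_3$ is affine in $\gamma$, and nonnegative by (\ref{amgm}). We have
$\eps^{-4}f_\eps(x^0+\eps\xi)\to q_\kappa(\xi)$, which contradicts Lemma \ref{obstruction}.
\end{proof}

\begin{theorem}\label{nosdp}
The set of separable $n$-qubit {\sf X}-states is a spectrahedral shadow for $n\le3$, and is not a spectrahedral shadow for $n\ge5$.
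The set of separable $n$-qubit GHZ diagonal states is not a spectrahedral shadow for $n\ge6$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor-diag}, a state $X(a,c)$ is separable if and only if there is $t$ with $\|c\|'_{\xx_n}\le t$ and $t\le a^T$ for all
$T\in\cale_n$. Hypographs of geometric means are spectrahedral shadows \cite{BN}. The condition $\|c\|'_{\xx_n}\le t$ is
semidefinite representable for $n=3$ by Proposition \ref{lmi}, and for $n\le2$ because $\|c\|'_{\xx_n}=\|c\|_\infty$.

By (\ref{section}), the sets $K_n$ and $K_n^{\mathbb R}$ are affine images of sections of the two sets of states in question. By (\ref{lift}),
they are mapped linearly onto $K_5$ for $n\ge5$ and onto $K_6^{\mathbb R}$ for $n\ge6$, respectively. It remains to apply
Propositions \ref{five} and \ref{six}.
\end{proof}

In particular, no fixed level of any semidefinite hierarchy of separability tests detects all entangled
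five qubit {\sf X}-states.

There is also a consequence for Bell inequalities. Consider $m$ parties with two binary measurements each. Werner and Wolf \cite{WW}
showed that the set of quantum full correlations is the convex hull of the vectors
$\bigl(\cos(\varphi_0+\sum_k\bfj(k)\varphi_k)\bigr)_{\bfj\in I_{[m]}}$. By (\ref{coord}), this set is $K_{m+1}^{\mathbb R}$.

\begin{corollary}\label{bell}
For $m\ge5$ parties with two binary measurements each, the set of quantum full correlations is not a spectrahedral shadow.
\end{corollary}

Chaturvedi \cite{chat} and Pakhunov \cite{pakh} showed that no finite level of the Navascu\'es-Pironio-Ac\'\i n hierarchy is exact for two
parties when marginals are included. Corollary \ref{bell} needs more parties, but it uses no marginals and excludes every semidefinite description.

\section{Conclusion}

We have evaluated the diagonal side of the criterion $\Delta_n(a)\ge\|c\|'_{\xx_n}$ for all $n$. It is the minimum of the
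geometric means over the vertices of the polytope $P_n$, and every vertex is needed. Thus the identity
$\Delta_n=\tilde\Delta_n$ asked for in \cite{HHK} is true.

The anti-diagonal side has a closed formula for three qubits, so the separability of any three qubit {\sf X}-state
can be read off from its entries. Three is the largest number of qubits for which a formula by radicals exists.
For entries of a common magnitude with one free phase, the dual norm is given by a Chebyshev equation for every $n$.
This equation shows that the common magnitude problem has no general solution by radicals either. From five qubits on,
the criterion cannot be replaced by a semidefinite program.

Some small cases are not settled here. We do not know whether $K_4$, $K_4^{\mathbb R}$ and $K_5^{\mathbb R}$ are
spectrahedral shadows. The first is the only case of {\sf X}-states missing in Theorem \ref{nosdp}. We also do not know whether
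radicals suffice for all anti-diagonals of a common magnitude when $4\le n\le10$.

\end{document}
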